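# A short proof of the Aronow–Green–Lee theorem on sharp variance bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aronow, Green and Lee proved that the sharp bounds on the variance of the difference in means in a completely randomized experiment converge and are consistently estimated. We give a short proof from first principles. One elementary inequality for quantile functions is used twice: once to compare the sample with the population, and once to compare the population with its limit. The only fact needed about the randomization is the variance of a sample proportion. The same argument gives consistency under a weaker hypothesis, with a rate.

## 1. The theorem

For each $N$, a population of $N$ units has fixed potential outcomes $y_{1i},y_{0i}$, which may depend on $N$. A simple random sample of $n$ units is split at random into $m\ge2$ treated units and $k=n-m\ge2$ controls. Each group is thus a simple random sample of the population.

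Let $G_N,F_N$ be the population distribution functions of $y_1,y_0$. Let $\hat G_N,\hat F_N$ be the empirical distribution functions of the outcomes observed in the treated and control groups. The quantile function of a distribution function $A$ is $A^{-1}(u)=\inf\{t:A(t)\ge u\}$ for $0<u<1$. We use lower case for quantile functions: $g_N=G_N^{-1}$, $\hat f_N=\hat F_N^{-1}$, and so on.

Write $\|\cdot\|$ for the norm of $L^2(0,1)$, and put
$$
c(p,q)=\int_0^1pq-\int_0^1p\int_0^1q,\qquad q^H(u)=q(u),\qquad q^L(u)=q(1-u).
$$
For $*\in\{H,L\}$, the variance bounds and their estimators defined in [1, Section 3] are
$$
\begin{aligned}
(N-1)V_N^*&=a_N\,c(g_N,g_N)+b_N\,c(f_N,f_N)+2c(g_N,f_N^*),\\
(N-1)\hat V_N^*&=\hat a_N\,c(\hat g_N,\hat g_N)+\hat b_N\,c(\hat f_N,\hat f_N)+2c(\hat g_N,\hat f_N^*),
\end{aligned}\tag{1}
$$
with the nonrandom coefficients
$$
a_N=\frac{N-m}{m},\quad b_N=\frac{N-k}{k},\quad
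\hat a_N=\frac{(N-1)m}{N(m-1)}\,a_N,\quad \hat b_N=\frac{(N-1)k}{N(k-1)}\,b_N .
$$
Here $c(g_N,g_N)$ is the population variance of $y_1$, and $c(\hat g_N,\hat g_N)$ is the treated-group variance with divisor $m$. The variance of the difference in means is given by the formula for $V_N^*$ with $c(g_N,f_N^*)$ replaced by the unobservable population covariance of $y_1$ and $y_0$.

The main theorem of [1], Proposition 1, assumes nested populations and the following conditions as $N\to\infty$.

- **C1.** $(m/N,n/N)\to(\theta\rho,\theta)$, where $\theta\in(0,1]$ and $\rho\in(0,1)$.
- **C2.** The joint population distribution of $(y_1,y_0)$ converges weakly to a distribution with marginals $G,F$.
- **C3.** $G_N\to G$ and $F_N\to F$ also at the discontinuity points of $G$ and $F$, respectively.
- **C4.** For $z=0,1$, $\ \sup_N N^{-1}\sum_i y_{zi}^2\mathbf 1\{y_{zi}^2\ge\beta\}\to0$ as $\beta\to\infty$.

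Its conclusions are those of (b) and (c) below. Since C2 implies weak convergence of the marginals, the following theorem contains it in full.

**Theorem.** *Assume C1. Let $*\in\{H,L\}$ and $M_N=\max_{z,i}|y_{zi}|$.*

*(a) If the second moments $N^{-1}\sum_i y_{zi}^2$ are bounded, then for every $\varepsilon>0$,*
$$
\mathrm P\big(N|\hat V_N^*-V_N^*|>\varepsilon\big)=O(M_N^2/N).
$$

*(b) If C4 holds, then $\hat V_N^*-V_N^*=o_P(1/N)$.*

*(c) Suppose that C4 holds and that $G_N\to G$ and $F_N\to F$ weakly. Let $\mathcal H$ be the set of bivariate distributions with marginals $G,F$. Then every $h\in\mathcal H$ has finite moments up to second order, and*
$$
\begin{aligned}
NV_N^H&\to a\operatorname{Var}(G)+b\operatorname{Var}(F)+2\sup_{h\in\mathcal H}\operatorname{Cov}_h(y_1,y_0),\\
NV_N^L&\to a\operatorname{Var}(G)+b\operatorname{Var}(F)+2\inf_{h\in\mathcal H}\operatorname{Cov}_h(y_1,y_0),
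\end{aligned}
$$
*where $a=\frac{1-\theta\rho}{\theta\rho}$ and $b=\frac{1-\theta(1-\rho)}{\theta(1-\rho)}$.*

## 2. Earlier proofs and what is new

The original proof [1] first establishes a Glivenko–Cantelli lemma for finite populations, which is where C3 is needed. It then applies the Skorohod representation theorem in a nonseparable space of càdlàg functions and checks uniform integrability along the resulting sample paths. Finally it passes to the limit in the extremal bivariate distributions, citing Hoeffding's covariance bounds.

The best later result that I know under the same moment hypothesis is due to Mikhaeil and Green [7, Proposition 1]. For $n=N$, they remove C3 and allow regression adjustment. Their proof also builds on a finite-population Glivenko–Cantelli theorem, and uses the Lévy and bounded-Lipschitz metrics.

Two other papers treat more general problems under stronger moment assumptions. Wang, Wang, Miao and Zhou [8, Theorem 2] allow discrete covariates and need no limit distribution, but assume bounded fourth moments. They observe that the estimators involve Wasserstein distances, and use a representation theorem for those distances together with truncation. Yu, Zhu and Liu [9, Theorem 1] treat stratified experiments under bounded moments of order $4+\delta$, using a concentration inequality of Bobkov.

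**What is new.** The proof below replaces the whole stochastic argument by one finite-sample bound, obtained in a few lines:
$$
\mathrm E\|\hat g_N-g_N\|^4\le \frac{8M_N^2\|g_N\|^2}{m}.\tag{2}
$$
It needs no Glivenko–Cantelli theorem, almost sure representation, convergence of bivariate distributions or exponential inequality. It uses only the variance of the hypergeometric distribution, the Cauchy–Schwarz and Markov inequalities, and the theorems of Fubini–Tonelli, Fatou and bounded convergence. To my knowledge, (2) and part (a) are also new.

The deterministic ingredients are classical, and all are proved here. The quantity $\|A^{-1}-B^{-1}\|$ is the quadratic Wasserstein distance, whose relevance to this problem was noted in [8]. Inequality (4) is a case of an inequality attributed to Ebralidze; see Bobkov and Ledoux [3] for such bounds and their use with independent samples. Step 2 is a standard criterion for Wasserstein convergence [2]. Step 3 is Hoeffding's argument [4, 5].

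## 3. Proof

### Two formulas

By right continuity of $A$,
$$
A^{-1}(u)\le t\iff u\le A(t).\tag{3}
$$
In particular, $A^{-1}(U)$ has distribution $A$ when $U$ is uniform on $(0,1)$.

The integral of $|t|$ over an interval of length $\ell$ is at least $\ell^2/4$, the value for the interval centered at $0$. Hence, for real $x,y$,
$$
(x-y)^2\le4\int|t|\,\big|\mathbf 1\{x\le t\}-\mathbf 1\{y\le t\}\big|\,dt .
$$
Put $x=A^{-1}(u)$ and $y=B^{-1}(u)$, and integrate over $u$. By (3), the indicators differ on a set of $u$ of length $|A(t)-B(t)|$. So for any two distribution functions,
$$
\|A^{-1}-B^{-1}\|^2\le4\int|t|\,|A(t)-B(t)|\,dt.\tag{4}
$$

Define the tail function $\bar A(t)$ to be $A(t)$ for $t<0$ and $1-A(t)$ for $t\ge0$. Tonelli's theorem gives the usual tail formula
$$
2\int_{|t|>r}|t|\,\bar A(t)\,dt=\int(y^2-r^2)_+\,dA(y),\qquad r\ge0.\tag{5}
$$

### Step 1. The sample is close to the population

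The function $\hat G_N-G_N$ vanishes outside $[-M_N,M_N]$, and the integral of $|t|$ over this interval is $M_N^2$. Squaring (4) and applying Cauchy–Schwarz gives
$$
\|\hat g_N-g_N\|^4\le16M_N^2\int|t|\,\big(\hat G_N(t)-G_N(t)\big)^2dt .
$$
For each $t$, the count $m\hat G_N(t)$ is hypergeometric with mean $mG_N(t)$, so
$$
\mathrm E\big(\hat G_N(t)-G_N(t)\big)^2=\frac{N-m}{N-1}\cdot\frac{G_N(t)(1-G_N(t))}{m}\le\frac{\bar G_N(t)}m .
$$
By (5) with $r=0$, we have $\int|t|\,\bar G_N(t)\,dt=\|g_N\|^2/2$. Taking expectations proves (2). The same bound holds with $f,k$ in place of $g,m$.

### Step 2. The population is close to its limit

Condition C4 implies
$$
T(r):=\sup_{N,z}\frac1N\sum_i(y_{zi}^2-r^2)_+\longrightarrow0\qquad(r\to\infty).\tag{6}
$$
Assume the hypotheses of (c). Then $G_N(t)\to G(t)$ for all but countably many $t$. By (5), $\int_{|t|>r}|t|\,\bar G_N(t)\,dt\le T(r)/2$, and by Fatou's lemma the same bound holds for $\bar G$. In particular, $G$ has a finite second moment, again by (5).

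Now apply (4), using $|G_N-G|\le\bar G_N+\bar G$ where $|t|>r$:
$$
\|g_N-g\|^2\le4r\int_{-r}^r|G_N(t)-G(t)|\,dt+4T(r).
$$
As $N\to\infty$, the integral tends to $0$ by bounded convergence. Letting $r\to\infty$ then gives $\|g_N-g\|\to0$. Likewise $F$ has a finite second moment and $\|f_N-f\|\to0$.

### Step 3. The extreme covariances

Still under the hypotheses of (c), let $(X,Y)$ have distribution $h\in\mathcal H$. By Step 2 and Cauchy–Schwarz, $\mathrm EX^2$, $\mathrm EY^2$ and $\mathrm E|XY|$ are finite.

Write $X=\int(\mathbf 1\{0\le s\}-\mathbf 1\{X\le s\})\,ds$, and similarly for $Y$. The absolute values of these integrands integrate to $|X|$ and $|Y|$, so Fubini's theorem gives
$$
\mathrm EXY=\iint\Big[\mathrm P(X\le s,Y\le t)-\mathbf 1\{s\ge0\}F(t)-\mathbf 1\{t\ge0\}G(s)+\mathbf 1\{s,t\ge0\}\Big]\,ds\,dt .
$$
Only the first term in the brackets depends on $h$. It is at most $\min\{G(s),F(t)\}$ and at least $(G(s)+F(t)-1)_+$. By (3), the pairs $(g(U),f(U))$ and $(g(U),f(1-U))$ have marginals $G,F$ and attain these respective bounds for all $s,t$. Since the means do not depend on $h$,
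$$
\sup_{h\in\mathcal H}\operatorname{Cov}_h(y_1,y_0)=c(g,f^H),\qquad
\inf_{h\in\mathcal H}\operatorname{Cov}_h(y_1,y_0)=c(g,f^L).\tag{7}
$$

### Step 4. Conclusion

The form $c$ is bilinear and satisfies $|c(p,q)|\le\|p\|\|q\|$. Therefore
$$
|c(p',q')-c(p,q)|\le\|p'-p\|\,\|q'\|+\|p\|\,\|q'-q\|.\tag{8}
$$
The map $q\mapsto q^*$ is a linear isometry. By C1, $a_N\to a$ and $b_N\to b$, while $\hat a_N-a_N$ and $\hat b_N-b_N$ are $O(1/N)$.

*Part (a).* Let $d_N=\max\{\|\hat g_N-g_N\|,\|\hat f_N-f_N\|\}$. The norms $\|g_N\|$ and $\|f_N\|$ are bounded by hypothesis. So (1) and (8) give a constant $K$ such that
$$
N|\hat V_N^*-V_N^*|\le K(d_N+d_N^2+1/N).\tag{9}
$$
Choose $\eta>0$ with $K(\eta+\eta^2)\le\varepsilon/2$. For $N\ge2K/\varepsilon$, Markov's inequality and Step 1 yield
$$
\mathrm P\big(N|\hat V_N^*-V_N^*|>\varepsilon\big)\le\mathrm P(d_N>\eta)
\le\frac{8M_N^2}{\eta^4}\left(\frac{\|g_N\|^2}{m}+\frac{\|f_N\|^2}{k}\right)=O(M_N^2/N).
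$$

*Part (b).* Since $y^2\le r^2+(y^2-r^2)_+$, the second moments are at most $r^2+T(r)$, and $M_N^2/N\le r^2/N+T(r)$. By (6), the second moments are bounded and $M_N^2/N\to0$. Apply (a).

*Part (c).* By (1), (8) and Step 2,
$$
NV_N^*\to a\,c(g,g)+b\,c(f,f)+2c(g,f^*).
$$
Here $c(g,g)=\operatorname{Var}(G)$ and $c(f,f)=\operatorname{Var}(F)$, and (7) identifies the last term. Finiteness of the moments was shown in Step 3. ∎

## 4. Further consequences

**Bounded outcomes.** If the outcomes are uniformly bounded, part (a) gives $\mathrm P(N|\hat V_N^*-V_N^*|>\varepsilon)=O(1/N)$. This is the rate stated in [1, Remark 3]. There it is proved under C1–C3 by a separate argument that bounds seven error terms. Here it needs only C1.

**A weaker hypothesis for consistency.** By (a), consistency holds whenever C1 holds, the second moments are bounded and $M_N^2=o(N)$. This is strictly weaker than assuming C1 and C4. For example, let $\lfloor\sqrt N\rfloor$ units have both outcomes equal to $N^{1/4}$, and let all other outcomes be $0$. Then the second moments are at most $1$ and $M_N^2=\sqrt N$, but C4 fails.

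Both lines of (1) are unchanged when a constant is added to all the $y_{1i}$ or to all the $y_{0i}$. So (a) also applies after centering the outcomes at their population means $\bar y_z$. The hypothesis then reads: the variances are bounded and $\max_{z,i}(y_{zi}-\bar y_z)^2=o(N)$. This is the condition on the maximum that Li and Ding [6] use for the finite-population central limit theorem.

**The order $o(N)$ cannot be relaxed to $O(N)$.** Let $y_{11}=\sqrt N$, and let all other outcomes be $0$. The second moments are at most $1$, and $NV_N^*=a_N\to a>0$. But $\hat V_N^*=0$ whenever unit $1$ is not treated, and the probability of that event tends to $1-\theta\rho>0$.

**Regression adjustment.** The argument of Step 3 shows that $\|A^{-1}-B^{-1}\|^2\le\mathrm E(X-Y)^2$ for any square-integrable pair $(X,Y)$ with marginals $A,B$. Suppose that the estimator is computed from data-dependent values $\tilde y_{zi}$ satisfying $N^{-1}\sum_i(\tilde y_{zi}-y_{zi})^2=o_P(1)$.

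Fix the assignment, and apply this inequality to the pair $(\tilde y_{zi},y_{zi})$ at a uniformly chosen unit $i$ of group $z$. Under C1, it shows that the substitution moves $\hat g_N$ and $\hat f_N$ by $o_P(1)$ in norm. By (9), part (b) remains true.

Taking the $y_{zi}$ to be the residuals from fixed outcome models and the $\tilde y_{zi}$ to be the fitted residuals recovers [7, Proposition 1] for completely randomized experiments. The estimator in [7] has $a_N,b_N$ in place of $\hat a_N,\hat b_N$, which does not affect (9).
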